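\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Biext}{\mathrm{Biext}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\uRHom}{\mathrm{R}\underline{\mathrm{Hom}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Tot}{\operatorname{Tot}}
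\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\THo}{\mathrm{T}_{\mathrm{H}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\MHS}{\mathcal{MHS}}

\begin{document}

\title[Tensor products of 1-motives]{A Tannakian category built from tensor products of 1-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary scheme we prove a Leibniz rule for the derived morphisms from a 1-motive to a tensor product of fppf sheaves. Over an algebraically closed field we deduce a geometric construction of a Tannakian category of mixed motives. Take the complexes of sheaves built from tensor products of 1-motives, up to isogeny, neglect those which are uniquely $\ell$-divisible, and invert $\GG_m$. The result is rigid, is independent of $\ell$ and carries a motivic t-structure, and its bilinear morphisms between 1-motives are the biextensions. Over $\CC$ we describe all the morphisms of its heart in terms of Hodge structures.
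\end{abstract}

\maketitle

\section*{Introduction}

Fix a scheme $S$. We regard a \textbf{1-motive} over $S$ as a complex of fppf sheaves $M=[X\to G]$ in degrees $-1$ and $0$, where $X$ is a lattice and $G$ is an extension of an abelian scheme $A$ by a torus. Extending work of Grothendieck \cite{SGA7} and Deligne \cite{D}, Bertolin \cite{B1} defined the bilinear morphisms between 1-motives as the classes of biextensions, and proved that over $\CC$
\[
\Biext^1(M_1,M_2;M_3)\cong \Hom_{\MHS}\big(\THo(M_1)\otimes \THo(M_2),\THo(M_3)\big).
\]
This is meant as the first step towards a geometric description of the Tannakian category generated by 1-motives. The tensor product itself is not constructed in \cite{B1}: its existence and its compatibility with weights are hypotheses of Theorem 3.1.4 there.

There is an obvious candidate, the derived tensor product of sheaves, and by \cite{B2} it has the right bilinear morphisms. To go further one has to understand morphisms \emph{into} a tensor product of sheaves. Our first result does this integrally and over any base.

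\begin{thmA}
Let $M$ be a 1-motive over a scheme $S$ and let $F,F'$ be bounded below complexes of abelian fppf sheaves on $S$. The canonical square
\[
\begin{array}{ccc}
\uRHom(M,\ZZ)\otimes F\otimes F'&\longrightarrow&\uRHom(M,F)\otimes F'\\
\downarrow&&\downarrow\\
F\otimes\uRHom(M,F')&\longrightarrow&\uRHom(M,F\otimes F')
\end{array}
\]
is homotopy cocartesian.
\end{thmA}

Now let $k$ be an algebraically closed field of any characteristic. Theorem A allows us to compute, up to isogeny, all the morphisms and extensions between tensor products of pure 1-motives over $k$. The answer shows that the tensor product of sheaves is too large: the dual of the Weil pairing does not exist in it, and no exterior power of the motive of an abelian variety vanishes. The excess consists of uniquely divisible sheaves, and we simply discard it.

\begin{defn}
Let $\ell\neq\operatorname{char}k$ be a prime.
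\begin{enumerate}
\item $\cT_\ZZ$ is the triangulated category of complexes of fppf sheaves over $k$ generated by the tensor products of 1-motives, and $\cT$ is the idempotent completion of $\cT_\ZZ\otimes\QQ$. We write $h(M)$ for the object $M[-1]$ of $\cT$, and $\LL=h(\GG_m)$.
\item $\cN\subset\cT$ is the thick subcategory generated by the objects of $\cT_\ZZ$ on which multiplication by $\ell$ is invertible.
\item $\cQ(k)$ is the idempotent completion of $(\cT/\cN)[\LL^{-1}]$.
\end{enumerate}
\end{defn}

No algebraic cycles, transfers or homotopy invariance enter this definition. Our main result is that it nevertheless has the properties expected of mixed motives.

\begin{thmB}
\begin{enumerate}
\item The tensor triangulated category $\cQ(k)$ is rigid and does not depend on $\ell$. It has a bounded t-structure whose heart $\cM(k)$ is a $\QQ$-linear Tannakian category containing all the $h(M)$. The $\ell$-adic realization is t-exact and conservative.
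\item The objects of $\cM(k)$ have a functorial weight filtration, which is exact and compatible with tensor products. The pure objects are semisimple, and their morphisms are the Lefschetz classes of \cite{Mi}. If $W$ is pure of weight $-w$, then $\Hom(\one,W[i])=0$ for $i<w/2$.
\item The functor $h$ identifies the 1-motives up to isogeny with a full subcategory of $\cM(k)$, stable under subquotients and extensions.
\item For all 1-motives $M_1,\dots,M_n,M$,
\[
\Hom_{\cM(k)}\big(\textstyle\bigotimes_i h(M_i),h(M)\big)=\Ext^{n-1}_{\mathrm{fppf}}\big(\bigotimes_i M_i,M\big)\otimes\QQ .
\]
For $n=2$ this group is $\Biext^1(M_1,M_2;M)\otimes\QQ$.
\end{enumerate}
\end{thmB}

Over $\CC$ we then extend the theorem of Deligne and Bertolin, up to isogeny, to arbitrary tensor products on both sides.

\begin{thmC}
The Hodge realization of 1-motives extends to a faithful exact tensor functor $\THo:\cM(\CC)\to\MHS$. A morphism $\THo(K)\to\THo(K')$ of mixed Hodge structures comes from $\cM(\CC)$ if and only if its associated graded is a Lefschetz class.

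Let $M$ be a 1-motive with abelian part $A$. The functor $\THo$ is an equivalence between the Tannakian categories generated by $h(M)$ and by $\THo(M)$ if and only if the Hodge classes on all powers of $A$ are polynomials in divisor classes.
\end{thmC}

The last condition holds, for instance, if $A$ is a product of elliptic curves, is Hodge generic, or has dimension at most $3$ (see \cite{MZ}). Theorem C also gives the exact limit of the method: exceptional Hodge classes, such as those of Weil, are never obtained. In particular we do not claim that $\cQ(k)$ is a full subcategory of Voevodsky's category. Nor do we decide whether every object of $\cM(k)$ is a subquotient of a tensor construction on 1-motives.

The Tannakian categories containing 1-motives that we know of in the literature are defined by means of realizations, like those of Jannsen \cite{J} and of Nori; see \cite{ABV} and \cite{An} for the place of 1-motives in the latter. In Voevodsky's category, 1-motives and their bilinear morphisms are described in \cite{O}, \cite{BM} and \cite{BVK}. There the existence of a t-structure on the tensor category they generate is open, since it contains the Beilinson--Soul\'e conjecture \cite{Le}. For fppf sheaves, the computations of \cite{Br}, \cite{BVK} and \cite{RR} have a single group scheme as target.

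The proof of Theorem A rests on an algebraic form of van Est's theorem \cite{vE}: rationally, the cohomology of $BG$ with coefficients in any sheaf is computed by germs of cochains at the unit. Such henselian germs were used for another purpose by Suslin \cite{Su}. Once the cochains are local, the Leibniz rule is a form of Pirashvili's vanishing lemma \cite{P}. The category of pure tensor products turns out to be a variant of the downward Brauer category of Sam and Snowden \cite{SS}. Our passage from it to representations of a reductive group is in the spirit of Iwanari \cite{I}, and the t-structure is built as in Levine's work on Tate motives \cite{Le}.

\section*{Notation}

Derived categories are regarded as stable $\infty$-categories. All tensor products are derived, and tensor categories and tensor functors are symmetric monoidal. If the symmetry of $U\otimes U$ is the identity, one can invert the object $U$ of a tensor category, and the morphisms from $X$ to $Y$ become $\varinjlim_r\Hom(X\otimes U^r,Y\otimes U^r)$ (\cite{Ro} \S2).

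$D^+(S)$ is the bounded below derived category of abelian sheaves on the fppf site of $S$-schemes locally of finite presentation, and $\varepsilon$ is the morphism from this site to the big \'etale site. We assume $S$ affine, as we may for Theorem A. If $Y$ is a filtered limit, with affine transition maps, of finitely presented $S$-schemes $Y_\lambda$, we put
\[F(Y)=\varinjlim\RG(Y_\lambda,F).\]
For a simplicial or multisimplicial scheme $Y_\bullet$ we put $F(Y_\bullet)=\Tot_n F(Y_n)$. A \textbf{local scheme} will always mean a strict henselization of a finitely presented $S$-scheme. The complexes $F(T)$, for $T$ local, are the stalks of $\mathrm R\varepsilon_*F$, so they detect isomorphisms.

We use two standard facts.
\begin{itemize}
\item \emph{Eilenberg--Zilber.} On uniformly bounded below cosimplicial complexes of abelian groups, $\Tot$ commutes with tensor products and with filtered colimits.
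\item \emph{Breen--Deligne} (\cite{Sc} Theorem 4.5). An abelian sheaf $G$ has a functorial resolution by finite sums of sheaves $\ZZ[G^r]$. Hence, for a finitely presented group scheme $G$, the functor $\uRHom(G,-)$ on $D^+(S)$ commutes with $\otimes\QQ$.
\end{itemize}
The dual of an abelian variety $A$ is denoted by $A^*$.

\section{The Leibniz rule}

\subsection{Tensor products on local schemes}

\begin{lem}\label{stalk}
For $T$ local and $F,F'\in D^+(S)$ we have $(F\otimes F')(T)=F(T)\otimes F'(T)$ and $\ZZ(T)=\ZZ$.
\end{lem}

\begin{proof}
We follow the method of \cite{G} \S11. Let $T'\to T$ be finite and free, with $T'$ connected. The residue extension is purely inseparable, so all the terms of the \v Cech nerve $T'_\bullet$ are local. Say that a bounded below complex $K$ on the big \'etale site \emph{descends} if $K(T)=K(T'_\bullet)$ for all such $T'\to T$. The complexes $\mathrm R\varepsilon_*F$ and $\ZZ$ descend. By Eilenberg--Zilber, so does $\mathrm R\varepsilon_*F\otimes\mathrm R\varepsilon_*F'$. It is therefore enough to show that $K=\mathrm R\varepsilon_*\varepsilon^*K$ whenever $K$ descends.

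The cone $C$ of $K\to\mathrm R\varepsilon_*\varepsilon^*K$ descends, and $\varepsilon^*C=0$. Suppose $C\ne0$. Let $q$ be its lowest degree and take $0\neq c\in\h^q(C(T))$. The class $c$ dies on an fppf cover, hence on some $T'$ as above (\cite{EGA} 17.16.2 and 18.5.11). But $C$ descends and lies in degrees $\geq q$, so $\h^q(C(T))\to\h^q(C(T'))$ is injective. This is a contradiction.
\end{proof}

\subsection{Cochains near the unit section}

\begin{lem}\label{acyclic}
Let $X$ be quasi-compact and quasi-separated, and let $p:Y\to X$ be smooth of finite presentation with geometrically connected fibres. For every bounded below complex $K$ of sheaves of $\QQ$-vector spaces on the small \'etale site of $X$, we have $\RG(X,K)=\RG(Y,p^{-1}K)$.
\end{lem}

\begin{proof}
By passage to the limit we may assume that $X$ is of finite type over $\ZZ$ and that $K$ is a constructible sheaf. Then $K$ has a right resolution by sheaves $f_*\QQ$, with $f:X'\to X$ finite and $X'$ normal (\cite{SGA4} IX 2.14). So we may assume that $X$ is normal and $K=\QQ$. Now $Y$ is normal and $\pi_0(Y)=\pi_0(X)$. Finally, $\QQ$ has no higher cohomology on a normal noetherian scheme (\cite{Den} 2.1).
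\end{proof}

Fix a local scheme $T$. For a finitely presented group scheme $G$, let $BG$ be the bar construction of $G_T$, with $B_mG=G_T^m$. Let $BG^\loc$ be the simplicial local scheme obtained by henselizing each $G_T^m$ at the closed point of its unit section.

\begin{prop}\label{vanest}
Suppose that $G$ is smooth with connected fibres and that $F\in D^+(S)$ satisfies $F=F\otimes\QQ$. Then the restriction $F(BG)\to F(BG^\loc)$ is an isomorphism.
\end{prop}

\begin{proof}
All schemes are over $T$. For $Y$ of finite presentation, let $F_Y$ be the complex $V\mapsto F(V)$ on the small \'etale site of $Y$. For $Z\subset Y$ closed put $F(Y|Z)=\RG(Z,F_Y|_Z)$. This is functorial in the pair $(Y,Z)$. If $e$ is the unit section, then $F(B_mG|e)=F(B_mG^\loc)$.

\noindent\textbf{Step 1:} Let $X$ be of finite presentation and let $\Delta\subset G^{b+1}$ be the diagonal. We claim that
\begin{equation}\label{AS}
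F(X)=\Tot_b F(X\times G^{b+1}\,|\,X\times\Delta).
\end{equation}
Let $p:X\times G\to X$ be the projection. By Lemma \ref{acyclic} it suffices to show that
\[p^{-1}F_X\longrightarrow\Tot_b\big(F_{X\times G^{b+1}}|_{X\times\Delta}\big)\]
is an isomorphism on $X\times G$. It is enough to check this at the points $y$ which are closed in their fibre over $X$. Indeed the support of a non-zero section of a sheaf is closed, and so it contains such a point.

Let $X_0$ be the strict henselization of $X$ at $p(y)$, and let $Y_b$ be that of $X\times G^{b+1}$ at the diagonal point $y$. We must show that $F(X_0)=F(Y_\bullet)$. The residue field of $Y_0$ is finite and purely inseparable over that of $X_0$. Choose a connected finite free $X'\to X_0$ having this residue field. Over each term $X''$ of its \v Cech nerve, the schemes $Y_b\times_{X_0}X''$ are local. By smoothness $Y_0\times_{X_0}X''\to X''$ has a section $\sigma$ through the closed point. Inserting $\sigma$ as a first coordinate gives an extra degeneracy, so $F(X'')=F(Y_\bullet\times_{X_0}X'')$. Descent along $X'\to X_0$ proves (\ref{AS}).

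\noindent\textbf{Step 2:} We use van Est's double complex. Write $B_aG=G\backslash G^{a+1}$, and put
\[E_{a,b}=G\backslash(G^{a+1}\times G^{b+1}),\qquad Z_{a,b}=G\backslash(G^{a+1}\times\Delta).\]
For fixed $a$ we have $E_{a,\bullet}\cong B_aG\times G^{\bullet+1}$. Thus $\Tot_bF(E_{a,b})=F(B_aG)$, because $G$ has a section, and $\Tot_bF(E_{a,b}|Z_{a,b})=F(B_aG)$ by (\ref{AS}). So the lower arrow is an isomorphism in the commutative square
\[
\begin{array}{ccc}
\Tot_bF(B_bG)&\longrightarrow&\Tot_bF(B_bG|e)\\
\downarrow&&\downarrow\\
\Tot_{a,b}F(E_{a,b})&\longrightarrow&\Tot_{a,b}F(E_{a,b}|Z_{a,b}).
\end{array}
\]
For fixed $b$, the simplicial pair $(E_{\bullet,b},Z_{\bullet,b})\cong G^{\bullet+1}\times(B_bG,e)$ has an extra degeneracy over $(B_bG,e)$. Hence both vertical arrows are isomorphisms, and so is the upper one.
\end{proof}

\subsection{Proof of Theorem A}

Say that a commutative finitely presented group scheme $G$ is \textbf{local for $F$} at $T$ if $F(B(G^r))=F(B(G^r)^\loc)$ for all $r$.

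\begin{lem}\label{pira}
\begin{enumerate}
\item If $G$ is local for $F$, $F'$ and $F\otimes F'$ at $T$, then
\[\big(\uRHom(G,F)\otimes F'\big)\oplus\big(F\otimes\uRHom(G,F')\big)\longrightarrow\uRHom(G,F\otimes F')\]
is an isomorphism at $T$.
\item Let $\Lambda$ be $\ZZ$ or $\QQ$. If $G$ is local for $\Lambda$ at $T$, then $\uRHom(G,\Lambda)(T)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a bounded above complex $P$, let $C(P)$ be the value at $T$ of the cone of the displayed map, with $P$ in place of $G$. This is a contravariant exact functor of $P$. There is a constant $c$ such that $C(P)$ lies in degrees $\geq m-c$ whenever $P$ lies in degrees $\leq -m$.

Let $B^nG$ be the $n$-fold bar construction, with terms $G^{m_1\cdots m_n}$. Applying the hypothesis in the first simplicial direction, we may replace all these terms by their henselizations at the unit. Lemma \ref{stalk} and Eilenberg--Zilber then give
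\begin{equation}\label{kunneth}
(F\otimes F')(B^nG)=F(B^nG)\otimes F'(B^nG).
\end{equation}
Write $\ZZ[B^nG]=\ZZ\oplus Q_n[n]$. The complex $Q_n$ lies in degrees $\leq0$, and
\[F(B^nG)=F(T)\oplus\uRHom(Q_n,F)(T)[-n].\]
Expanding (\ref{kunneth}) we find
\[C(Q_n)=\uRHom(Q_n,F)(T)\otimes\uRHom(Q_n,F')(T)[-n].\]
So in any given degree the cohomology of $C(Q_n)$ vanishes for $n$ large.

We pass from $Q_n$ to $G$ by the standard argument with Mac Lane's $Q$-construction. In degrees $>-n$, the complex $Q_n$ agrees with the stable homology $(\ZZ\otimes_{\mathbb S}\ZZ)\otimes_\ZZ G$, where $\mathbb S$ is the sphere spectrum. The homotopy groups $\pi_i$ of $\ZZ\otimes_{\mathbb S}\ZZ$ are finitely generated, and $\pi_0=\ZZ$. By the Postnikov filtration, the fibre $R_n$ of $Q_n\to G$ is an iterated extension of the complexes $G\otimes\pi_i[i]$, $0<i<n$, and of complexes lying in degrees $\leq 1-n$.

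Suppose that $C(G)\neq0$, and let $q$ be its lowest degree. The complex $C(G\otimes\pi_i[i])=\RHom(\pi_i,C(G))[-i]$ lies in degrees $\geq q+i$. So $C(R_n)$ lies in degrees $>q$ for $n$ large. Then $\h^qC(G)=\h^qC(Q_n)=0$, a contradiction.

(2) We have $\Lambda(B^nG)=\Lambda$ by Lemma \ref{stalk}. Apply the last argument to the functor $P\mapsto\uRHom(P,\Lambda)(T)$, which vanishes on all the $Q_n$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix a local scheme $T$. We may replace $S$ by any affine finitely presented $S$-scheme through which $T$ factors. Let $\delta(M)$ be the value at $T$ of the total cofibre of the square. It is defined for any bounded complex $M$, it is exact in $M$, and $\delta(\ZZ)=0$. Hence it vanishes on lattices and on finite \'etale groups, and we may assume $M=G$.

The complex $\delta(G)\otimes\QQ$ is obtained by tensoring $\ZZ$, $F$ and $F'$ with $\QQ$. It vanishes by Proposition \ref{vanest} and Lemma \ref{pira}.

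For $N\geq1$, multiplication by $N$ on $G$ is surjective, with finite locally free kernel $H$. Over $T$, the group $H$ is an extension of a finite \'etale group by a connected finite group $H^0$, and we may assume that this extension is defined over $S$. All the powers of $H^0_T$ are already local schemes, so $H^0$ is local for every complex. By Lemma \ref{pira}, $\delta(H^0)=0$. Hence $\delta(H)=0$, which means that $N$ is invertible on $\delta(G)$. Therefore $\delta(G)=\delta(G)\otimes\QQ=0$.
\end{proof}

\section{Tensor products of pure 1-motives}

From now on $S=\operatorname{Spec}k$, with $k$ algebraically closed.

\subsection{Morphisms to one factor}

Let $\cD$ be the bounded below derived category of \'etale sheaves of $\QQ$-vector spaces on smooth $k$-schemes. Let $\rho:D^+(k)\to\cD$ send $F$ to the restriction of $\mathrm R\varepsilon_*F\otimes\QQ$. For a smooth group $G$ we have $\rho(G)=G\otimes\QQ$ (\cite{G} 11.7).

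By Lemma \ref{stalk}, $\rho$ is a tensor functor. By Breen--Deligne it commutes with $\uRHom(M,-)$ for every 1-motive $M$, and hence with $\uRHom(K,-)$ for every $K\in\cT_\ZZ$. So $\rho$ identifies $\cT$ with the thick subcategory of $\cD$ generated by the tensor products of the $h(M)$. From here on $\uRHom$ is taken in $\cD$. The functor $\Gamma=\RHom(\one,-)$ is the stalk at $\operatorname{Spec}k$, so it is a tensor functor on $\cD$.

The following lemma is essentially due to Breen \cite{Br}; see also \cite{BVK}.

\begin{lem}\label{breen}
Let $A,B$ be abelian varieties. Then $\uRHom(h(A),\one)$, $\uRHom(\LL,\one)$ and $\uRHom(\LL,h(B))$ vanish, and
\begin{gather*}
\uRHom(h(A),h(B))=\Hom(A,B)\otimes\one,\\
\uRHom(h(A),\LL)=h(A^*),\qquad\uRHom(\LL,\LL)=\one .
\end{gather*}
\end{lem}

\begin{proof}
The target $\one$ is covered by Lemma \ref{pira} (2). Let $G$ be $A$ or $\GG_m$, let $G'$ be $B$ or $\GG_m$, and let $T$ be a strict henselization of a smooth $k$-scheme. All groups are tensored with $\QQ$.

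The homology sheaves of $BG$ are the $\Lambda^iG$, on which multiplication by $2$ on $G$ acts as $2^i$. So the stalk of $\underline{\Ext}^q(G,G')$ at $T$ is the generalized eigenspace for the eigenvalue $2$ in $\h^{q+1}(BG,G')$.

On the regular schemes $G^m_T$ we have $\h^0(G^m_T,G')=G'(T)\oplus\Hom(G,G')^m$. The only higher cohomology is $\operatorname{Pic}(A^m_T)$, which is an extension of a N\'eron--Severi group by $A^*(T)^m$. The eigenvalue is $1$ on $G'(T)$ and $4$ on the N\'eron--Severi group. What remains are the cosimplicial groups $m\mapsto V^m$, with $V=\Hom(G,G')$ in the row $\h^0$ and $V=A^*(T)$ in the row $\h^1$. Their cohomology is $V$, placed in degree $1$.
\end{proof}

\subsection{Morphisms to several factors}

A \textbf{monomial} is an object $h(A_1)\otimes\dots\otimes h(A_a)\otimes\LL^{t}$. Its \textbf{weight} is $-(a+2t)$ and its \textbf{toric degree} is $t$. Let $\cP\subset\cT$ be the full subcategory of direct summands of finite sums of monomials. It generates $\cT$ as a thick subcategory.

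\begin{prop}\label{wick}
Let $X=\bigotimes_{i\in I}X_i$ and $Y=\bigotimes_{j\in J}Y_j$ be monomials, each factor being $\LL$ or some $h(A)$. The tensor product of morphisms gives an isomorphism
\[
\uRHom(X,Y)=\bigoplus_{c:I\to J}\ \bigotimes_{j\in J}\uRHom\Big(\bigotimes_{c(i)=j}X_i,\,Y_j\Big).
\]
The factor of index $j$ vanishes except in the following cases:
\[
\begin{array}{c|c|c|c}
&\text{source}&Y_j&\text{factor}\\ \hline
\mathrm{(a)}&h(A)&h(B)&\Hom(A,B)\otimes\one\\
\mathrm{(b)}&\LL&\LL&\one\\
\mathrm{(c)}&h(A)\otimes h(B)&\LL&\Biext^1(A,B;\GG_m)\otimes\one\\
\mathrm{(d)}&h(A)&\LL&h(A^*)\\
\mathrm{(e)}&\one&\text{any}&Y_j
\end{array}
\]
\end{prop}

\begin{proof}
Since $\uRHom(X_i,\one)=0$, Theorem A says that $\uRHom(X_i,-)$ acts on monomials as a derivation. Apply these functors one after the other and use Lemma \ref{breen}.
\end{proof}

\begin{cor}\label{pure}
\begin{enumerate}
\item The categories $\cP$ and $\cT$ are stable under $\uRHom$.
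\item If $X$ is a monomial of weight $-w$ and toric degree $t$, then $\Gamma(X)$ is concentrated in degree $w-t$.
\item For monomials $X,Y$ we have $\Hom(X,Y[i])=0$ if $i<0$. The group $\Hom(X,Y)$ is the sum of the terms in which only the cases \textup{(a), (b), (c)} occur.
\item Every object of $\cP$ is a finite sum of indecomposable objects. Each of these has a weight and a toric degree, and its endomorphisms form a division algebra. A non-zero morphism between two of them preserves the weight, and either is invertible or strictly increases the toric degree.
\end{enumerate}
\end{cor}

\begin{proof}
(1) is clear. We have $\Gamma(h(G))=G(k)\otimes\QQ[-1]$, which gives (2) and (3). By (3), the endomorphism algebra of a sum of monomials is finite dimensional and is graded by the increase in toric degree. Its part of degree $0$ is built from homomorphisms of abelian varieties and permutations of factors. It is Morita equivalent to a product of wreath products of semisimple algebras, so it is semisimple. The part of positive degree is nilpotent. This gives (4).
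\end{proof}

\begin{rem}
In particular $\Hom_{\cT}(\LL,h(A)\otimes h(A^*))=0$. This is why a quotient of $\cT$ is needed to obtain duals.
\end{rem}

\section{The Tannakian category}

\subsection{Negligible objects}

For $K\in\cT_\ZZ$ the complexes $K\otimes\ZZ/\ell^n$ are constant and perfect, since this holds for 1-motives. So the derived $\ell$-adic completion $\widehat K$ of $\RG(k,K)$ is a perfect complex of $\ZZ_\ell$-modules. Then $K\mapsto\widehat K\otimes\QQ$ defines an exact tensor functor
\[\omega:\cT\longrightarrow D^b(\QQ_\ell),\]
the \textbf{$\ell$-adic realization}. It sends $h(M)$ to the rational Tate module of $M$, in degree $0$. Up to sign, it sends the Poincar\'e biextension to the Weil pairing (\cite{SGA7} VIII 2).

\begin{lem}\label{kernel}
$\cN$ is the kernel of $\omega$. In particular it is a tensor ideal containing $\Lambda^2\LL$, so that $\cQ(k)$ is well defined.
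\end{lem}

\begin{proof}
Clearly $\omega(\cN)=0$. Suppose that $\omega(K)=0$. The object $K\oplus K[1]$ comes from some $K_0\in\cT_\ZZ$, and $\widehat K_0$ has finite cohomology. Regard $\widehat K_0$ as a constant complex in $\cT_\ZZ$. Then $\Hom(\widehat K_0,K_0)=\Hom(\widehat K_0,\widehat K_0)$. Let $K_1$ be the cone of the morphism which corresponds to the identity. It is isogenous to $K_0$, and $\widehat K_1=0$. As $K_1\otimes\ZZ/\ell$ is constant, it vanishes.
\end{proof}

Let $\cK$ be the stable category of bounded complexes over $\cP$. By Corollary \ref{pure} (3) the mapping spaces between objects of $\cP$ are discrete. So the inclusion of $\cP$ extends to an exact tensor functor
\[\iota:\cK\longrightarrow\cT .\]
By Corollary \ref{pure} (1), \emph{the category $\cK$ has internal Homs and $\iota$ preserves them}. This is the form in which Theorem A will be used.

For a polarized abelian variety $A$ of dimension $g$, the $g$-th tensor power of the biextension $h(A)\otimes h(A)\to\LL$ restricts to the \textbf{Pfaffian}
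\[s_A:\Lambda^{2g}h(A)\longrightarrow\LL^g,\]
and $\omega(s_A)$ is invertible. Let $\cN_0\subset\cK$ be the thick tensor ideal generated by the cones of the $s_A$ and by the objects $P\in\cP$ with $\omega(P)=0$. Let $\cN_1\subset\cN$ be the thick subcategory of $\cT$ generated by $\iota(\cN_0)$; it is a tensor ideal. We denote by $\cQ_0$ and $\cQ_1$ the idempotent completions of
\[(\cK/\cN_0)[\LL^{-1}]\qquad\text{and}\qquad(\cT/\cN_1)[\LL^{-1}].\]

Let $P\in\cP$. The trace on $\omega(P)$ of an endomorphism of $P$ is a polynomial, with rational coefficients, in traces of endomorphisms of abelian varieties. It is therefore rational and independent of $\ell$. In particular $\dim\omega(P)$, and with it $\cQ_0$ and $\cQ_1$, do not depend on $\ell$. We will see at the end of this section that $\cQ_1=\cQ(k)$.

\subsection{The pure case}

Put $E=\overline{\QQ}_\ell$, and in this subsection extend the scalars of $\omega$ to $E$. The \textbf{Lefschetz group} $L(A)$ of an abelian variety $A$ consists of the pairs
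\[(\gamma,c)\in\mathrm{GL}(\omega h(A))\times\mathrm{GL}(\omega\LL)\]
such that $\gamma$ commutes with $\End(A)$ and multiplies the Weil pairing of a polarization by $c$. Let $\cP(A)\subset\cP$ be generated by $h(A)$ and $\LL$ under tensor products, sums and summands.

\begin{prop}\label{lef}
For $X,Y\in\cP(A)$ we have $\Hom_{\cQ_0}(X,Y[i])=0$ if $i\neq0$, and
\[\Hom_{\cQ_0}(X,Y)\otimes_\QQ E=\Hom_{L(A)}(\omega X,\omega Y).\]
\end{prop}

\begin{proof}
We prove the statement for the category obtained from complexes over $\cP(A)$ by killing the $P$ with $\omega P=0$ and the cone of one Pfaffian $s_A$, and by inverting $\LL$. It then shows that the other Pfaffians in $\cP(A)$ are already invertible there. The proposition follows by passing to the limit over $A$, since $L(A\times A')\to L(A)$ is surjective.

These operations commute with extension of scalars. So we replace $\cP(A)$ by the idempotent completion $\cP_E$ of $\cP(A)\otimes E$. If $P\in\cP(A)$ is indecomposable, the types of its indecomposable summands in $\cP_E$ are permuted transitively by $\operatorname{Aut}(E)$. As traces are rational, their realizations have the same dimension. Thus we are killing all the objects of $\cP_E$ with zero realization.

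\noindent\textbf{Step 1:} We describe $\cP_E$. Let $V_\alpha$ be the distinct indecomposable summands of $h(A)$, and let $d_\alpha=\dim\omega V_\alpha>0$. Duality of abelian varieties gives an involution $\alpha\mapsto\alpha^*$ such that $\Hom(V_\alpha\otimes V_\beta,\LL)$ is a line if $\beta=\alpha^*$ and is zero otherwise. Let $U$ be the direct sum, over the orbits of this involution, of the following objects:
\begin{itemize}
\item $V_\alpha\otimes V_{\alpha^*}$, if $\alpha\neq\alpha^*$;
\item $\Sym^2V_\alpha$ or $\Lambda^2V_\alpha$, according to the sign of the pairing, if $\alpha=\alpha^*$.
\end{itemize}
Choose $b:U\to\LL$ non-zero on each summand.

Let $\cS\subset\cP_E$ be the subcategory whose morphisms involve only the cases (a) and (b). By Corollary \ref{pure} (3), $\cS$ is the free $E$-linear tensor category on the $V_\alpha$ and $\LL$, and $\cP_E$ is obtained from it by freely adjoining $b$. The category $\cS$ is semisimple. Its simple objects are the products of Schur functors
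\[P_{\lambda,\mu}=S_\lambda V\otimes S_\mu\LL,\qquad S_\lambda V=\textstyle\bigotimes_\alpha S_{\lambda_\alpha}V_\alpha .\]
A morphism $P_{\lambda,\mu}\to P_{\lambda',\mu'}$ uses $b$ exactly $m=|\mu'|-|\mu|$ times, and the space of these morphisms is
\begin{equation}\label{brauer}
\Hom_\cS(S_\lambda V,S_{\lambda'}V\otimes U^{\otimes m})\otimes_{\mathfrak S_m}\Hom_\cS(\LL^m\otimes S_\mu\LL,S_{\mu'}\LL).
\end{equation}
By Pieri's rule it vanishes unless $\lambda'_\alpha\subset\lambda_\alpha$ for all $\alpha$ and $\mu\subset\mu'$.

\noindent\textbf{Step 2:} We kill the objects with zero realization. The $P_{\lambda,\mu}$ in question are of two kinds: (i) those for which some $\lambda_\alpha$ has more than $d_\alpha$ rows, and (ii) the remaining ones for which $\mu$ has more than one row. Call all the other $P_{\lambda,\mu}$ \emph{good}.

By Step 1, an object $P_{\lambda,\mu}$ which is not of kind (i) has no non-zero morphism to one of kind (i). So the morphisms, of all degrees, out of such an object do not change when we kill the objects of kind (i). In this first quotient, again by Step 1, the objects of kind (ii) have no non-zero morphism to the good ones. So the morphisms into a good object do not change when we kill those of kind (ii). Let $\cK'$ be the resulting quotient. In $\cK'$, the morphisms between good objects therefore lie in degree $0$, and by (\ref{brauer}) they are
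\begin{equation}\label{good}
\Hom_\cS(S_\lambda V,S_{\lambda'}V\otimes\Sym^mU).
\end{equation}

Let the group $\mathbf G=\prod_\alpha\mathrm{GL}(\omega V_\alpha)\times\mathrm{GL}(\omega\LL)$ act on the affine space $\mathbf F=\Hom(\omega U,\omega\LL)$. Each $f\in\mathbf F$ defines a tensor functor $\omega_f$ on $\cP_E$, equal to $\omega$ on $\cS$ and sending $b$ to $f$. By Schur--Weyl duality and (\ref{good}), the assignment $u\mapsto(f\mapsto\omega_f(u))$ is a bijection
\begin{equation}\label{equivariant}
\Hom_{\cK'}(X,Y)\cong\{\mathbf G\text{-equivariant regular maps }\mathbf F\to\Hom(\omega X,\omega Y)\}
\end{equation}
for good $X,Y$, and hence for all $X,Y\in\cP_E$.

\noindent\textbf{Step 3:} We invert the Pfaffian. Put $D=\Lambda^{2g}h(A)$. By (\ref{equivariant}), the objects $D$ and $\LL$ of $\cK'$ have trivial symmetry, and tensoring with them is fully faithful. So inverting them does not change the morphisms. Both are invertible in the category we want. By the universal properties, we may therefore invert them first, and then kill the tensor ideal generated by the cone of $s_A:\one\to I=\LL^g\otimes D^{-1}$.

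Consider the ind-object $Y_\infty=\varinjlim_rY\otimes I^r$, with transition maps $s_A$. The cone of $Y\to Y_\infty$ is a filtered colimit of objects of this ideal. Moreover $s_A$ acts invertibly on $Y_\infty$, so the objects of the ideal have no non-zero morphisms to $Y_\infty$. Hence the morphisms from $X$ to $Y[i]$ in the quotient are $\varinjlim_r\Hom(X,Y\otimes I^r[i])$. They vanish for $i\ne0$. For $i=0$ they are the equivariant regular maps on the open set $\mathbf F^\circ$ where $\omega_f(s_A)\neq0$.

A point $f$ lies in $\mathbf F^\circ$ exactly when all its components are non-degenerate pairings. So $\mathbf F^\circ$ is a single $\mathbf G$-orbit. It contains $\omega(b)$, whose stabilizer is $L(A)$. Evaluation at $\omega(b)$ finishes the proof.
\end{proof}

Let $\cL\subset\cQ_0$ consist of the direct summands of the objects $X\otimes\LL^{-m}$, with $X\in\cP$. It is graded by the weight.

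\begin{cor}\label{lefcor}
\begin{enumerate}
\item $\cL$ is a semisimple abelian rigid tensor category. Its morphisms are the Lefschetz classes, that is, the $\QQ$-linear combinations of tensor expressions in homomorphisms of abelian varieties, Poincar\'e biextensions and their duals.
\item If $N$ is $\one$, $\LL$ or some $h(A)$, then $\Hom_\cP(X,N)=\Hom_\cL(X,N)$ for all $X\in\cP$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The group $L(A)$ is reductive, so the endomorphism algebras of $\cL$ are semisimple. A coevaluation for $h(A)\otimes h(A^*)\to\LL$ is a solution of a system of $\QQ$-linear equations. It exists over $E$, hence over $\QQ$. The tensor expressions span the invariants of $L(A)$ over $E$ (\cite{Mi} \S\S3--4), so they span the morphisms of $\cL$ over $\QQ$.

(2) Both sides vanish if the weights differ. Over $E$, we may therefore assume that $X$ is $\one$, $V_\alpha$, $\LL$ or $V_\alpha\otimes V_\beta$. The kernel of $c$ in $L(A)$ is a product of symplectic, orthogonal and general linear groups, for which the $\omega V_\alpha$ are irreducible and pairwise non-isomorphic. So the invariants are those listed in Step 1.
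\end{proof}

\subsection{The mixed case}

The ind-objects of $\cK$ are the contravariant additive functors from $\cP$ to the derived category of $\QQ$-vector spaces. For $W\in\cL$, let $\Phi_W\in\Ind\cK$ be the functor $X\mapsto\RHom_{\cQ_0}(X,W)$. By Proposition \ref{lef} its values lie in degree $0$. We extend $\iota$ and $\Gamma$ to ind-objects.

\begin{prop}\label{basechange}
For $K\in\cT$ and $W\in\cL$ we have
\[\RHom_{\cQ_1}(K,W)=\RHom_{\Ind\cT}(K,\iota\Phi_W).\]
\end{prop}

\begin{proof}
For $Y\in\cK$, let $Y\to Y^+$ be its localization with respect to $\cN_0$. Thus $Y^+\in\Ind\cK$, the cone of $Y\to Y^+$ lies in $\Ind\cN_0$, and $\RHom(N,Y^+)=0$ for all $N\in\cN_0$. These properties imply that $\RHom_{\cK/\cN_0}(X,Y)=\RHom(X,Y^+)$.

Let $N\in\cN_0$. Since $\cN_0$ is a tensor ideal, the internal Hom from $N$ to $Y^+$ vanishes in $\Ind\cK$. Since $\iota$ preserves internal Homs,
\[\RHom(\iota N,\iota Y^+)=\Gamma\big(\iota\,\uRHom(N,Y^+)\big)=0 .\]
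The cone of $\iota Y\to\iota Y^+$ lies in $\Ind\cN_1$. Therefore $\iota Y^+$ is the localization of $\iota Y$ with respect to $\cN_1$.

The counit $\Phi_W\to W$ gives a map from the right-hand side of the statement to the left-hand side, natural in $W$. To see that it is an isomorphism we may take $W=Y\otimes\LL^{-m}$, with $Y\in\cP$. Then
\begin{align*}
\RHom_{\cQ_1}(K,W)&=\varinjlim_r\RHom\big(K\otimes\LL^{r+m},\iota(Y\otimes\LL^r)^+\big)\\
&=\RHom\Big(K,\ \iota\varinjlim_r\uRHom\big(\LL^{r+m},(Y\otimes\LL^r)^+\big)\Big).
\end{align*}
The same computation in $\cK$ shows that the last colimit is $\Phi_W$.
\end{proof}

\begin{cor}\label{local}
For every $K\in\cT$ and every 1-motive $M$,
\[\RHom_{\cT}(K,h(M))=\RHom_{\cQ_1}(K,h(M)).\]
\end{cor}

\begin{proof}
We may assume that $N=h(M)$ is $\one$, $\LL$ or some $h(A)$. Then $\Phi_N=N$ by Corollary \ref{lefcor} (2).
\end{proof}

We can now prove the analogue of the Beilinson--Soul\'e vanishing.

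\begin{thm}\label{vanishing}
Let $W\in\cL$ be simple of weight $-w$, and put $\h^i(W)=\Hom_{\cQ_1}(\one,W[i])$.
\begin{enumerate}
\item If $w\leq0$, then $\h^i(W)=0$ for all $i$, except that $\h^0(\one)=\QQ$.
\item If $w>0$, then $\h^i(W)=0$ for $i<w/2$.
\item $\h^1(W)=0$ unless $W\cong h(G)$, with $G$ an abelian variety or $\GG_m$. In that case $\h^1(W)=G(k)\otimes\QQ$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{basechange}, $\h^i(W)$ is the cohomology of $\Gamma(\iota\Phi_W)$. The functor $\Phi_W$ vanishes on the objects of $\cP$ of weight different from $-w$. If $w\leq0$ it is thus zero, unless $W=\one$. This proves (1).

Let $w>0$. Consider a contravariant additive functor $\Phi$ from $\cP$ to vector spaces, supported on the indecomposables of weight $-w$ and toric degree $\leq t$. Let $Q$ run through these indecomposables, up to isomorphism. The canonical map
\[\bigoplus_Q\Phi(Q)\otimes_{\End(Q)}\Hom_\cP(-,Q)\longrightarrow\Phi\]
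is surjective. By Corollary \ref{pure} (4) it is bijective on the objects of toric degree $\geq t$. So its kernel is supported in toric degrees $\leq t-1$.

Start with $\Phi=\Phi_W$ and $t=\lfloor w/2\rfloor$, and iterate. We obtain a finite resolution $P_\bullet\to\Phi_W$, in which $P_j$ is a direct sum of indecomposables of weight $-w$ and toric degree $\leq t-j$. By Corollary \ref{pure} (2), the complex $\Gamma(P_j)[j]$ lies in degrees
\[\geq w-(t-j)-j=w-t\geq w/2 .\]
This proves (2).

For (3), only $w=1$ and $w=2$ remain. If $w=1$ and $W$ is not some $h(A)$, then $\Phi_W=0$. If $w=2$ and $W\not\cong\LL$, then $\Phi_W(\LL)=0$. So we may start the resolution with $t=0$, and $\Gamma(\iota\Phi_W)$ lies in degree $2$. The last assertion follows from Corollary \ref{local}.
\end{proof}

\subsection{Proof of Theorem B}

We prove the assertions for $\cQ_1$, and identify this category with $\cQ(k)$ on the way.

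\noindent(1) The category $\cQ_1$ is generated by the image of $\cL$, so it is rigid. Apply Theorem \ref{vanishing} to the simple summands of $W^\vee\otimes W'$, for $W,W'\in\cL$. It shows that $\cL$ is a full subcategory of $\cQ_1$, and that $\Hom(W,W'[i])=0$ for $i<0$.

Let $\cM(k)$ consist of the iterated extensions of objects of $\cL$. Since $\cL$ is semisimple, \cite{BBD} 1.3.13 and 1.3.14 show that $\cM(k)$ is the heart of a bounded t-structure on the triangulated category generated by $\cL$. Its simple objects are those of $\cL$. A triangulated category with a bounded t-structure is idempotent complete \cite{LC}, so this category is all of $\cQ_1$.

The heart is stable under tensor products and duals, because $\cL$ is, and it contains the $h(M)$. The functor $\omega$ factors through $\cQ_1$ and sends each simple object to a non-zero vector space in degree $0$. So it is t-exact, faithful on $\cM(k)$, and conservative on $\cQ_1$. As $\End(\one)=\QQ$, the category $\cM(k)$ is Tannakian.

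By conservativity and Lemma \ref{kernel}, the objects of $\cN$ vanish in $\cQ_1$. Since $\cN_1\subset\cN$, the categories $\cQ_1$ and $\cQ(k)$ have the same universal property. Hence $\cQ(k)=\cQ_1$, which is independent of $\ell$.

\noindent(2) Let $W,W'$ be simple. By Theorem \ref{vanishing} (1), $\Ext^1(W,W')=0$ unless the weight of $W'$ is smaller than that of $W$. Hence every object of $\cM(k)$ has a unique finite increasing filtration $\W_*$ such that $\Gr_i^{\W}$ is an object of $\cL$ of weight $i$. The step $\W_i$ is the largest subobject whose composition factors have weights $\leq i$, so it is an exact functor. Compatibility with tensor products follows from uniqueness. The other assertions are Corollary \ref{lefcor} (1) and Theorem \ref{vanishing}.

\noindent(4) By Corollary \ref{local} the left-hand side can be computed in $\cT$, where it is
\[\Hom\big(\textstyle\bigotimes_iM_i[-n],M[-1]\big)\otimes\QQ.\]
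For $n=2$ we use the isomorphism $\Ext^1(M_1\otimes M_2,M)\cong\Biext^1(M_1,M_2;M)$, which is the main theorem of \cite{B2}.

\noindent(3) The 1-motives form a full subcategory of the derived category of fppf sheaves (\cite{Ra} 2.3.1). So $h$ is fully faithful up to isogeny, by (4) with $n=1$. It remains to show that its image contains every $K\in\cM(k)$ whose composition factors are among $\one$, $\LL$ and the $h(A)$. The object $\W_{-1}K$ is an extension of some $h(A)$ by $\LL^{\oplus r}$. By Corollary \ref{local} its class lies in $\Ext^1(A,\GG_m^r)\otimes\QQ$, so $\W_{-1}K\cong h(G)$ for a semi-abelian variety $G$. Next, $K$ is an extension of $\one^{\oplus s}$ by $h(G)$, with class in $G(k)^s\otimes\QQ$. Clearing denominators, we get $K\cong h([\ZZ^s\to G])$.\qed

\section{Realizations}

\subsection{Voevodsky's motives}

Homotopy localization and inversion of the Tate object give a tensor functor from $\cD$ to Voevodsky's category $\mathrm{DM}(k,\QQ)$. It sends $\LL$ to $\QQ(1)$, and $h(A)[1]$ to the Chow motive $h_1(A)$. On 1-motives it is, up to the shift, the usual embedding (\cite{O}, \cite{AHP}).

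\begin{prop}\label{DM}
This functor induces an exact tensor functor $\cQ(k)\to\mathrm{DM}_{\mathrm{gm}}(k,\QQ)$, which is conservative and is faithful on $\cM(k)$.
\end{prop}

\begin{proof}
The $\ell$-adic realization of the motive attached to $K\in\cT_\ZZ$ is $\omega(K)$, because the complexes $K\otimes\ZZ/\ell^n$ are constant. Up to a common shift, the objects of $\cP$ of a given weight go to Chow motives of abelian type. These are finite dimensional in the sense of Kimura. Such a motive vanishes if its realization does, and a morphism between two of them of rank one is invertible if its realization is \cite{K}. So $\cN_1$ is sent to zero, and the functor factors through $\cQ_1=\cQ(k)$. The last assertions follow from the same properties of $\omega$.
\end{proof}

\subsection{The Hodge realization}

Let $k=\CC$. Compose the functor of Proposition \ref{DM} with the covariant form of Huber's Hodge realization \cite{H}. The composite sends $\cL$ to pure polarizable Hodge structures, in degree $0$, and preserves weights and dimensions. So it restricts to a faithful exact tensor functor $\THo:\cM(\CC)\to\MHS$, compatible with the weight filtrations. By Vologodsky's comparison theorem \cite{V}, it agrees with Deligne's realization on 1-motives.

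\begin{proof}[Proof of Theorem C]
\textbf{Step 1:} If $K$ has negative weights, we claim that
\[\Ext^1_{\cM(\CC)}(\one,K)\longrightarrow\Ext^1_{\MHS}(\QQ,\THo(K))\]
is injective. For $K$ simple, Theorem \ref{vanishing} (3) leaves only the case $K=h(G)$. There the claim follows from Deligne's equivalence between 1-motives and their Hodge structures (\cite{D} 10.1.3). The general case follows by induction on the length, because on both sides there are no non-zero morphisms from the unit to an object of negative weights.

\noindent\textbf{Step 2:} The associated graded of a morphism of $\cM(\CC)$ is a Lefschetz class, by Theorem B (2). For the converse, rigidity reduces us to a morphism $\varphi:\QQ\to\THo(K)$, and we may assume $K=\W_0K$. Suppose that $\Gr_0^{\W}\varphi=\THo(u)$, with $u:\one\to\Gr_0^{\W}K$. The obstruction to lifting $u$ to $K$ lies in $\Ext^1(\one,\W_{-1}K)$. Its realization vanishes because $\varphi$ exists, so it vanishes by Step 1. Let $\tilde u$ be a lift. Then $\varphi-\THo(\tilde u)$ takes its values in $\W_{-1}$, so it is zero.

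\noindent\textbf{Step 3:} Let $\langle M\rangle\subset\cM(\CC)$ be the Tannakian subcategory generated by $h(M)$. It contains $h(A)$, and its pure objects are summands of tensor constructions on $h(A)$ and $\LL$. The Hodge tensors on $\h_1(A)$ are the K\"unneth components of the Hodge classes on the powers of $A$. The Lefschetz ones correspond to the polynomials in divisor classes \cite{Mi}. By Step 2, the condition on $A$ is therefore equivalent to the fullness of $\THo$ on $\langle M\rangle$.

Suppose that it holds. Since pure polarizable Hodge structures are semisimple, $\THo$ then sends simple objects of $\langle M\rangle$ to simple objects. Let $K\in\langle M\rangle$, let $H\subset\THo(K)$ be a non-zero subobject, and choose a simple $H_0\subset H$. It is a composition factor of $\THo(K)$, so $H_0\cong\THo(W)$ for a simple $W\in\langle M\rangle$. By fullness its inclusion comes from an inclusion $W\subset K$. Passing to $K/W$, we see by induction on the length that $H$ comes from a subobject of $K$. So the image of $\langle M\rangle$ is stable under subquotients, and it is the Tannakian category generated by $\THo(M)$.
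\end{proof}

\end{document}
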